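\documentclass[a4paper,openany]{amsbook}
\usepackage{amsmath,amssymb,stmaryrd,a4wide}
\numberwithin{section}{chapter}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\res}[1]{\langle #1 \rangle}
\newcommand{\U}{\mathcal U}
\newcommand{\Syn}{\mathcal C}
\newcommand{\Names}{\mathcal V}
\newcommand{\y}{\mathbf y}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Face}{\mathrm{Face}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reify}{\mathrm{reify}}
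\DeclareMathOperator{\im}{im}

\begin{document}
\title{Cubical Parametricity and Definability\\ in Dependent Type Theory\\[1ex]
{\normalsize Technical Report}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter*{Introduction}

A parametric model interprets every polymorphic program as a family of functions that preserves relations \cite{Rey83}. This report is about the converse: is every family that preserves relations a program? We settle this for prenex polymorphism in dependent type theory, in the cubical semantics on which Nuyts \cite{Nuy18} bases parametric quantifiers \cite{NVD17} and degrees of relatedness \cite{ND18}. The answer depends on how many dimensions a cube may have.

A prenex type $\forall \Gamma.T$ quantifies over a list $\Gamma$ of types, type families and terms. The types of these terms, and $T$ itself, are built from $1$, $\Sigma$, $\Pi$ and extensional identity types, with no bound on their order. Let $\Tm(\Gamma,T)$ be the set of its terms up to definitional equality. Let $\kappa$ be the inaccessible cardinal that bounds the types quantified over. For an infinite cardinal $\lambda \leq \kappa$, let $\Par_\lambda(\Gamma,T)$ be the set of parametric elements of $\forall\Gamma.T$ when cubes have fewer than $\lambda$ dimensions. Nuyts's cubes are the case $\lambda = \aleph_0$.

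\begin{maintheorem}
Consider the interpretation function $\sem{-} : \Tm(\Gamma,T) \to \Par_\lambda(\Gamma,T)$.
\begin{enumerate}
\item If $\lambda = \kappa$, it is a bijection for every prenex type. Every parametric element is defined by exactly one term.
\item If $\lambda > \aleph_0$, it has a left inverse for every prenex type.
\item If $\lambda < \kappa$, it is not always surjective. There is a prenex type, independent of $\lambda$, with at least $\kappa$ parametric elements.
\item If $\lambda = \aleph_0$, it is not always injective, and the set of prenex types that have a parametric element is not arithmetical.
\end{enumerate}
\end{maintheorem}

By the first clause, the Church encoding of any signature consists of exactly the closed terms of that signature. This includes inductive families, quotient inductive-inductive types and higher-order abstract syntax with equations. The third clause shows that no smaller bound on the dimension will do. Its proof applies to presheaves over any small base category, such as reflexive graphs \cite{AGJ14} or the cubical sets of \cite{BCM15,Nuy18}.

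The theorem does not extend to higher-rank types or to primitive sums (Remark~\ref{rem:scope}). We develop only the part of the semantics that is needed to interpret prenex types, and do not redo the remaining modalities of \cite{Nuy18} over infinite cubes.

\section*{Overview of the report}

In \textbf{Part 1}, we set up syntax and semantics.
\begin{itemize}
\item In \textbf{Chapter 1}, we define prenex types and recall their models in locally cartesian closed categories \cite{See84,CD14}.
\item In \textbf{Chapter 2}, we extend the discrete types of \cite{Nuy18} to cubes of any dimension, and we describe a cube of discrete types as a Kripke model.
\end{itemize}

In \textbf{Part 2}, we prove the first two clauses. For simple types, definability was characterized by Kripke logical relations by Plotkin \cite{Plo80} and by Jung and Tiuryn \cite{JT93}. Atkey \cite{Atk09} used Kripke parametricity to prove adequacy of higher-order abstract syntax in System F. Completeness results for fragments of System F in realizability semantics are given in \cite{AL05,Pis18}. For dependent types, Awodey and Rabe \cite{AR11} proved that Kripke models are complete for derivability, which is close to our second clause, and \cite{VJA18} gives a game semantics with a definability theorem over finite inductive families. To our knowledge, there is no earlier converse to the abstraction theorem for dependent types.
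\begin{itemize}
\item In \textbf{Chapter 3}, we build a Kripke model out of the syntax and relate every Kripke model to it. Worlds made of typing and equational assumptions go back to Mitchell and Moggi \cite{MM91}. The relation is a dependent version of the one of Jung and Tiuryn.
\item In \textbf{Chapter 4}, we realize this relation as a single cube and deduce definability.
\end{itemize}

In \textbf{Part 3}, we prove the last two clauses.
\begin{itemize}
\item In \textbf{Chapter 5}, we show that over a small base category, a parametric element can test the cardinality of a type argument.
\item In \textbf{Chapter 6}, we reduce true arithmetic to parametricity over finite cubes. This is akin to Skvortsov's theorem that the predicate logic of finite Kripke frames is not recursively axiomatizable \cite{Skv95}.
\end{itemize}

\part{Prerequisites}

\chapter{Signatures and their models}

In this chapter, we fix the syntax and collect two standard facts about its models. The metatheory is ZFC with an inaccessible cardinal $\kappa$. A set is \textbf{small} if it belongs to $V_\kappa$, and \textbf{essentially small} if its cardinality is less than $\kappa$.

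\section{Prenex types}

We use extensional Martin-L\"of type theory with the type formers $1$, $\Sigma$, $\Pi$ and $\Eq$. It has all $\beta$- and $\eta$-rules, equality reflection and uniqueness of identity proofs. Terms are taken up to definitional equality.

\begin{definition}
A \textbf{signature} $\Gamma$ is a finite list of declarations of the form $X : A \to \U$ or $c : A$, where $A$ is a closed type over the preceding declarations. The first form adds a type $X\,a$ for every term $a : A$; we write $X : \U$ if $A = 1$. The second form adds a constant. The symbol $\U$ is not itself a type.

A \textbf{prenex type} $\forall\Gamma.T$ is a signature $\Gamma$ together with a closed type $T$ over $\Gamma$. We write $\Tm(\Gamma,T)$ for the countable set of closed terms of $T$ over $\Gamma$.
\end{definition}

An equation is imposed by declaring a constant of an identity type.

\begin{example}\label{ex:lambda}
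The type of Church numerals is $\forall(X : \U,\ z : X,\ s : X \to X).X$. The untyped $\lambda$-calculus is encoded as $\forall \Gamma_{\mathrm{lam}}.X$, where $\Gamma_{\mathrm{lam}}$ is
\[
X : \U, \quad \mathsf{lam} : (X \to X) \to X, \quad \mathsf{app} : X \to X \to X, \quad
\beta : \Pi(f : X \to X).\Eq(\mathsf{app}\,(\mathsf{lam}\,f), f).
\]
\end{example}

\section{Models}

The closed types over $\Gamma$, with terms $x : A \vdash b : B$ as morphisms, form a locally cartesian closed category $\Syn_\Gamma$ \cite{See84,CD14}. We identify a context with its iterated $\Sigma$-type and write $C.A$ for context extension. Every morphism is isomorphic to a projection $C.A \to C$.

\begin{definition}
A \textbf{model} of $\Gamma$ in a locally cartesian closed category $\mathcal E$ is a functor $\Syn_\Gamma \to \mathcal E$ that preserves finite limits and dependent products.
\end{definition}

\begin{lemma}\label{lem:iso}
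Let $\Gamma'$ extend $\Gamma$ by one declaration, let $M$ and $N$ be models of $\Gamma'$ in $\mathcal E$, and let $\zeta$ be a natural isomorphism between their restrictions to $\Gamma$.
\begin{enumerate}
\item If the declaration is $c : A$ and $\zeta_A$ takes $Mc$ to $Nc$, then $\zeta$ extends uniquely to $M \cong N$.
\item If it is $X : A \to \U$ and $\xi : M(A.X) \cong N(A.X)$ lies over $\zeta_A$, then $\zeta$ extends uniquely to an isomorphism $M \cong N$ with component $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the syntax, we assign to every context $C$ an isomorphism $MC \cong NC$, and to every type in context $C$ an isomorphism over it, such that all terms commute with these isomorphisms. For the declarations, this is given. Both models preserve the universal properties of substitution, $1$, $\Sigma$, $\Eq$ and $\Pi$. Hence the isomorphisms for the constituents of a type determine exactly one compatible isomorphism for the type itself. By this uniqueness, the assignment is stable under substitution, and by compatibility the introduction and elimination forms commute with it. The components at closed types form the required extension. Every natural isomorphism is compatible with the universal properties, so the same induction proves uniqueness.
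\end{proof}

\section{Kripke models}

\begin{definition}
A \textbf{Kripke model} on an essentially small poset $P$ is a model $M$ in the presheaf category $\widehat P$ such that all sets $MA(p)$ are essentially small. Elements of $P$ are called \textbf{worlds}. Restriction goes downwards, and is written $c|p'$ for $p' \leq p$.
\end{definition}

Let $M : \Syn_\Gamma \to \widehat P$ preserve finite limits. For a type $A$ in context $C$ and $c \in MC(p)$, write $MA(p,c)$ for the fibre of $M(C.A)(p)$ over $c$. Given a type $B$ in context $C.A$, a \textbf{$\Pi$-family} at $(p,c)$ is an assignment
\[
h(p',a) \in MB(p',a) \qquad \text{for } p' \leq p \text{ and } a \in MA(p', c|p')
\]
that commutes with restriction. Application sends every element of $M(\Pi A B)(p,c)$ to a $\Pi$-family. We call $M$ \textbf{full at $p$} if this map is bijective for all $C$, $A$, $B$ and $c$. By the construction of dependent products of presheaves, $M$ is a model if and only if it is full at every world. Fullness at $p$ involves only the worlds below $p$. In particular, a Kripke model restricts to any downward closed set of worlds.

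\begin{lemma}\label{lem:ran}
Let $j : P \to P'$ be an order embedding of essentially small posets, and put
\[ (j_* F)(e) = \lim_{jp \leq e} F(p). \]
If $M$ is a Kripke model on $P$, then $j_* M$ is a Kripke model on $P'$.
\end{lemma}
\begin{proof}
The functor $j_*$ is right adjoint to restriction $j^*$, so it preserves limits. Moreover, $j^*$ preserves pullbacks and $j^* j_* \cong \id$. Given $B \to A \to C$ in $\widehat P$ and $Z \to j_* C$, we get natural bijections
\begin{align*}
\mathrm{Hom}_{j_* C}(Z, j_* \Pi_A B) &\cong \mathrm{Hom}_C(j^* Z, \Pi_A B) \cong \mathrm{Hom}_A(j^* Z \times_C A, B) \\
&\cong \mathrm{Hom}_{j_* A}(Z \times_{j_* C} j_* A, j_* B).
\end{align*}
So $j_*$ preserves dependent products. The limits are essentially small since $\kappa$ is inaccessible.
\end{proof}

\chapter{Cubical sets of arbitrary dimension}

In this chapter, we define parametric elements. We fix an infinite cardinal $\lambda \leq \kappa$.

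\section{The category of cubes}

A \textbf{cube} is a subset $W \subseteq \lambda$ of cardinality less than $\lambda$. Its elements are called dimensions. We rename dimensions silently, so that any set of cardinality less than $\lambda$ counts as a cube. Write $W^+ = W \uplus \{0,1\}$. A \textbf{face map} $\varphi : V \to W$ is a function $\varphi^* : W^+ \to V^+$ that fixes $0$ and $1$. This defines a category $\Box_\lambda$ with products $V \uplus W$. It is small if $\lambda < \kappa$. Presheaves over it are called \textbf{cubical sets}, and $\y$ denotes the Yoneda embedding.

We call $\varphi$ a \textbf{weakening} if $\varphi^*$ is injective, and an \textbf{inclusion} if $\varphi^*$ is surjective. Every weakening has a section, which sets the unused dimensions to $0$.

\begin{definition}
A \textbf{face} of $W$ is an equivalence relation on $W^+$ that does not relate $0$ and $1$. We regard it as a set of equations, and write $p' \leq p$ if $p'$ contains all equations of $p$. This gives a poset $\Face(W)$ with a greatest element $\top$. The \textbf{image} $\im\varphi$ of a face map is the kernel of $\varphi^*$.
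\end{definition}

For every face $p$, choose an inclusion $m_p$ with image $p$. A face map $\varphi$ factors over $m_p$ if and only if $\im\varphi \leq p$. The factorization is unique, and the factor is a weakening if $\im\varphi = p$.

\section{Discreteness}

We use the standard presheaf model of type theory \cite{Hof97}. A type $T$ over a cubical set $\Theta$ consists of sets $T[\theta]$ for $\theta \in \Theta(W)$, with restriction maps $t \mapsto t\res\varphi : T[\theta] \to T[\theta\varphi]$. A term chooses an element of every $T[\theta]$, compatibly with restriction.

\begin{definition}
A type $T$ is \textbf{discrete} if $T[\theta] \to T[\theta\pi]$ is bijective for every weakening $\pi$.
\end{definition}

For finite cubes this is Nuyts's notion, which is the semantic form of Reynolds's identity extension lemma. Injectivity is automatic because weakenings have sections. The next lemma is proved as in \cite[\S4.2]{Nuy18}.

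\begin{lemma}\label{lem:disc}
Discrete types are closed under substitution and $\Sigma$. The type $1$ and all identity types are discrete. If $B$ is discrete, then so is $\Pi A B$, for any type $A$.
\end{lemma}
\begin{proof}
The claims about substitution and $\Sigma$ are immediate. A type whose fibres have at most one element is discrete because weakenings have sections.

Let $\pi : W \uplus Z \to W$ be a weakening and $h \in (\Pi A B)[\theta\pi]$. Then $h$ consists of elements $h(\psi,\chi,a) \in B[\theta\psi,a]$ for $\psi : V \to W$, $\chi : V \to Z$ and $a \in A[\theta\psi]$. We must show that these do not depend on $\chi$. Let $\pi_1$ and $\pi_2$ be the projections of $V \uplus Z$. As $B$ is discrete, $h(\psi\pi_1, \pi_2, a\res{\pi_1}) = b\res{\pi_1}$ for some $b \in B[\theta\psi,a]$. Restricting along $(\id,\chi)$ gives $h(\psi,\chi,a) = b$.
\end{proof}

The fibres of a map between discrete types form a discrete type. Hence the discrete types over $\Theta$ form a locally cartesian closed category $\Disc(\Theta)$, with the structure inherited from all types.

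\begin{lemma}\label{lem:faces}
Sending $F$ to the type $\varphi \mapsto F(\im\varphi)$ is an equivalence $\widehat{\Face(W)} \simeq \Disc(\y W)$. An inclusion $\iota : V \to W$ identifies $\Face(V)$ with the set of faces below $\im\iota$, and substitution along $\iota$ corresponds to restriction to this set.
\end{lemma}
\begin{proof}
The type is discrete because $\im(\varphi\pi) = \im\varphi$ for weakenings $\pi$. The inverse sends $T$ to $p \mapsto T[m_p]$. Indeed, restriction along the weakening that factors $\varphi$ over $m_{\im\varphi}$ is a bijection $T[m_{\im\varphi}] \cong T[\varphi]$, and it is natural by uniqueness of factorizations. For the second claim, $V^+$ is a quotient of $W^+$, so equivalence relations on $V^+$ correspond to those on $W^+$ that contain $\im\iota$. This correspondence takes $\im\psi$ to $\im(\iota\psi)$.
\end{proof}

\section{Parametric elements}

Let $\U(W)$ be the set of discrete types over $\y W$ with small fibres. Maps $\Theta \to \U$ are then the same as discrete types over $\Theta$ with small fibres. For $\lambda = \aleph_0$, this is the universe $\U^{\mathsf{NDD}}$ at depth $0$ of \cite[\S8.4]{Nuy18}. It is the result of applying the parametricity modality to the discrete universe of that model, and so it is the range of a parametrically quantified type variable.

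We interpret signatures as cubical sets:
\[
\sem{()} = 1, \qquad \sem{\Gamma, c : A} = \sem\Gamma.\sem A, \qquad \sem{\Gamma, X : A \to \U} = \sem\Gamma.(\sem A \to \U).
\]
By Lemma~\ref{lem:disc}, every type over $\Gamma$ is interpreted as a discrete type.

\begin{definition}
A \textbf{parametric element} of $\forall\Gamma.T$ is a term of $\sem T$ over $\sem\Gamma$. That is, it consists of an element $\alpha[\gamma] \in \sem T[\gamma]$ for every cube $W$ and every $\gamma \in \sem\Gamma(W)$, such that $\alpha[\gamma]\res\varphi = \alpha[\gamma\varphi]$. The set of these is $\Par_\lambda(\Gamma,T)$.
\end{definition}

Every map $\gamma : \Theta \to \sem\Gamma$ gives a model $M_\gamma$ in $\Disc(\Theta)$, which sends $A$ to the substitution of $\sem A$ along $\gamma$. For $\gamma \in \sem\Gamma(W)$, Lemma~\ref{lem:faces} turns $M_\gamma$ into a Kripke model on $\Face(W)$, with $M_\gamma A(\top) = \sem A[\gamma]$. Its values are essentially small because $\Face(W)$ is small and $\kappa$ is inaccessible.

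Thus a vertex of $\sem\Gamma$ interprets $\Gamma$ in sets, and an edge is a proof-relevant logical relation between two such interpretations. Higher cubes are relations between relations.

\section{Realignment}

Naturality of a parametric element is a strict equation, whereas we will construct models only up to isomorphism. The following lemma bridges the gap. It rests on the strictness property of presheaf universes \cite{OP18}, which also underlies the $\mathsf{Glue}$ type.

\begin{lemma}\label{lem:realign}
Let $\Theta' \subseteq \Theta$ be cubical sets, and let $N$ be a model of $\Gamma$ in $\Disc(\Theta)$ with essentially small fibres. Let $\gamma' : \Theta' \to \sem\Gamma$ and $\zeta' : M_{\gamma'} \cong N|\Theta'$. Then there are $\gamma : \Theta \to \sem\Gamma$ and $\zeta : M_\gamma \cong N$ that restrict to $\gamma'$ and $\zeta'$.
\end{lemma}
\begin{proof}
We use induction on the length of $\Gamma$. For the empty signature, both models send every type to a terminal object. Assume that $\gamma$ and $\zeta$ have been constructed for all but the last declaration.

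If that declaration is $c : A$, interpret it as $\zeta_A^{-1}(Nc)$. By naturality of $\zeta'$, this extends its interpretation in $\gamma'$.

If it is $X : A \to \U$, then the fibres of $N(A.X) \to NA \cong M_\gamma A$ form a discrete type $Y$ over $\Theta.M_\gamma A$. Over $\Theta'$, the isomorphism $\zeta'$ identifies $Y$ with the interpretation $X'$ of $X$ in $\gamma'$. Replace each fibre of $Y$ over $\Theta'$ with the corresponding fibre of $X'$, and every other fibre with a small set in bijection with it. Transport the restriction maps along these bijections. The result is a discrete type with small fibres that extends $X'$, and we interpret $X$ by it.

In both cases, Lemma~\ref{lem:iso} extends $\zeta$. By the uniqueness in that lemma, the extension restricts to $\zeta'$.
\end{proof}

\part{Completeness in Unbounded Dimension}

\chapter{Relating a model to the syntax}

In this chapter, we fix a signature $\Gamma$ and work with Kripke models only. We build a model $G$ whose elements are terms. We then show that $G$ and any other Kripke model lie side by side in a larger model that relates each term to its value.

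\section{The generic model}

We define \textbf{names} and \textbf{named contexts} by simultaneous induction. A name is a triple $(d,A,n)$, where $d$ is a named context, $A$ is a type expression in context $d$, and $n \in \mathbb N$. It is used as a variable of type $A$. A named context is a finite set $d$ of names such that $(d_0,A,n) \in d$ implies $d_0 \subseteq d$. When listed in an order that respects dependencies, it is a context of the type theory.

The set $\Names$ of names is countable. Let $D$ be the poset of named contexts, with $d' \leq d$ if $d' \supseteq d$. Its greatest element is $\emptyset$. After choosing an order on each named context, the substitutions that forget variables give a functor $D \to \Syn_\Gamma$. Put
\[ GA(d) = \Syn_\Gamma(d, A), \]
the set of terms of $A$ in context $d$. We write $d + v$ for $d \cup \{v\}$.

\begin{proposition}\label{prop:generic}
$G$ is a Kripke model on $D$.
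\end{proposition}
\begin{proof}
It preserves finite limits because hom-functors do. We check fullness at $d$. After substituting the given $c \in GC(d)$, we may take $A$ to be a type in context $d$ and $B$ a type in context $d.A$. A $\Pi$-family $h$ then assigns a term $h(d',a) : B[a]$ to every $d' \supseteq d$ and every term $a : A$ in context $d'$, compatibly with enlarging $d'$. We must find a unique $g : \Pi A B$ in context $d$ such that $h(d',a) = g\,a$.

Let $v_n = (d,A,n)$, which is not in $d$, and let $g_n = \lambda v_n.\,h(d + v_n, v_n)$. We claim that
\[ h(d',a) = g_n\,a \qquad \text{whenever } v_n \notin d'. \tag{$*$} \]
Take a name $e = (d' + v_n, \Eq(v_n,a), 0)$ and put $d'' = d' + v_n + e$. In context $d''$, equality reflection gives $v_n = a$, so that
\[ h(d',a) = h(d'',a) = h(d'',v_n) = h(d+v_n,v_n) = g_n\,v_n = g_n\,a. \]
No name in $d'$ depends on $v_n$ or $e$. Substituting $a$ for $v_n$ and reflexivity for $e$ therefore yields $(*)$ in context $d'$.

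For $m \neq n$, apply $(*)$ to $d' = d + v_m$ and $a = v_m$. This gives $g_m\,v_m = g_n\,v_m$, hence $g_m =g_n$ by $\eta$. Call the common value $g$. Every $d'$ is finite and so omits some $v_n$. Thus $h(d',a) = g\,a$ holds in general. Uniqueness follows from $g = \lambda v_0.\,g\,v_0$.
\end{proof}

\section{The evaluation relation}

Let $M$ be a Kripke model on $P$. An \textbf{environment} is a triple $(p,d,\rho)$ with $p \in P$, $d \in D$ and $\rho \in Md(p)$. We write $(p',d',\rho') \leq (p,d,\rho)$ if $p' \leq p$, $d' \leq d$, and the map $Md' \to Md$ takes $\rho'$ to $\rho|p'$. The environments form an essentially small poset $Q$.

Let $R = P \uplus D \uplus Q$. We order it by the orders of the three parts, together with
\[
p' \leq (p,d,\rho) \iff p' \leq p, \qquad\qquad d' \leq (p,d,\rho) \iff d' \leq d.
\]
So $P$ and $D$ are downward closed in $R$. Define $N : \Syn_\Gamma \to \widehat R$ by
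\[
NA(p) = MA(p), \qquad NA(d) = GA(d), \qquad NA(p,d,\rho) = GA(d).
\]
Restriction within $P$ is that of $M$. Restriction within $D \uplus Q$ is that of $G$. Restriction from $(p,d,\rho)$ to $p'$ is evaluation: it sends a term $a : d \to A$ to $(Ma)(\rho|p')$. These maps compose correctly by the definition of the order on $Q$, and they are natural in $A$ because $M$ is a functor.

\begin{proposition}\label{prop:glued}
$N$ is a Kripke model on $R$.
\end{proposition}
\begin{proof}
It preserves finite limits, since it does so at each world. It is full at the worlds of $P$ and $D$, because there it agrees with $M$ and $G$.

Consider a $\Pi$-family $h$ at $(q,c)$, where $q = (p,d,\rho)$ and $c \in GC(d)$. Its values at the worlds in $D$ form a $\Pi$-family of $G$ at $(d,c)$. By Proposition~\ref{prop:generic}, this comes from a unique $g \in G(\Pi A B)(d,c) = N(\Pi A B)(q,c)$. Let $h'$ be the $\Pi$-family at $(q,c)$ given by $g$. It agrees with $h$ on $D$, and it remains to show that it does so on $Q$ and $P$.

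\begin{description}
\item[On $Q$] Restriction from an environment $(p',d',\rho')$ to $d'$ is the identity, and both families commute with it. So they agree on $Q$.
\item[On $P$] Let $p' \leq p$ and $m \in MA(p',(Mc)(\rho|p'))$. Take the name $v = (d, A[c], 0)$. The context $d+v$ is the pullback of $C.A$ along $c$, and $M$ preserves this pullback. Hence there is a $\rho' \in M(d+v)(p')$ that lies over $\rho|p'$ and gives $v$ the value $m$. Then $q' = (p', d+v, \rho')$ is an environment below $q$, and the element $v$ at $q'$ restricts to $m$ at $p'$. Therefore
\[ h(p',m) = h(q',v)|p' = h'(q',v)|p' = h'(p',m). \qedhere \]
\end{description}
\end{proof}

The last step needs a world for every element of $M$. This is why we will need cubes that are as large as the types.

\chapter{Definability of parametric elements}

In this chapter, we turn the two models of the previous chapter into cubes of $\sem\Gamma$. The first cube extracts a term from a parametric element, and the second shows that this term defines it.

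\section{Extracting a term}

Assume $\lambda > \aleph_0$, so that the set $\Names$ of names is a cube. For $d \in D$, let $k(d)$ be the face of $\Names$ generated by the equations $v = 0$ for $v \in d$. Then $k : D \to \Face(\Names)$ is an order embedding, so $k_* G$ is a Kripke model by Lemma~\ref{lem:ran}. Using Lemma~\ref{lem:realign} with $\Theta' = \emptyset$, we fix
\[ \gamma_G \in \sem\Gamma(\Names) \qquad\text{and}\qquad \zeta_G : M_{\gamma_G} \cong k_* G. \]
Since $\emptyset$ is the greatest element of $D$, we have
\[ (k_* GT)(\top) \cong GT(\emptyset) = \Tm(\Gamma,T). \]
For a parametric element $\alpha$, let $\reify(\alpha)$ be the term that corresponds to $\zeta_G(\alpha[\gamma_G])$.

\begin{theorem}\label{thm:retract}
If $\lambda > \aleph_0$, then $\reify\sem t = t$ for all $t \in \Tm(\Gamma,T)$.
\end{theorem}
\begin{proof}
This is naturality of $\zeta_G$ at the morphism $t : 1 \to T$.
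\end{proof}

\section{The evaluation relation as a cube}

Now assume $\lambda = \kappa$. Let $W$ be a cube and $M$ a Kripke model on $P = \Face(W)$. Form $Q$, $R$ and $N$ as in the previous chapter. We give every environment a dimension of its own, and add one further dimension $i$:
\[ W' = W \uplus \Names \uplus Q \uplus \{i\}. \]
This is a cube because $Q$ is essentially small. We define two inclusions.
\begin{itemize}
\item $\iota_M : W \to W'$ keeps the dimensions of $W$, sets $i$ to $1$, and sets all others to $0$.
\item $\iota_G : \Names \to W'$ keeps the dimensions of $\Names$ and sets all others, including $i$, to $0$.
\end{itemize}

\begin{lemma}\label{lem:embed}
There is an order embedding $j : R \to \Face(W')$ with the following properties.
\begin{enumerate}
\item On $P$, it is the identification of $\Face(W)$ with the faces below $\im\iota_M$. On $D$, it is $k$ followed by the identification of $\Face(\Names)$ with the faces below $\im\iota_G$.
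\item If $j(r) \leq \im\iota_M$ then $r \in P$, and if $j(r) \leq \im\iota_G$ then $r \in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $P$ and $D$, we define $j$ by (1). For $q = (p,d,\rho)$, let $j(q)$ be generated by
\begin{itemize}
\item the equations of $p$, with the constant $1$ replaced by the dimension $i$,
\item the equations $v = 0$ for $v \in d$,
\item the equations $z = 0$ for all $z \in Q$ with $z \not\leq q$.
\end{itemize}
None of these mentions $1$, so $j(q)$ is a face. It does not relate $i$ and $0$, because $p$ does not relate $1$ and $0$. Thus $i = 1$ holds in $j(r)$ exactly if $r \in P$, and $i = 0$ holds exactly if $r \in D$. This proves (2).

By (1) and (2), we have $j(r') \leq j(r) \iff r' \leq r$ whenever $r$ lies in $P$ or $D$. It remains to consider $r = q = (p,d,\rho)$, where we must determine when the generators of $j(q)$ hold in $j(r')$.
\begin{description}
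\item[$r' = p' \in P$] In $j(p')$, we have $i = 1$ and all dimensions in $\Names \uplus Q$ are $0$. The generators hold if and only if the equations of $p$ hold in $p'$, that is, $p' \leq p$.
\item[$r' = d' \in D$] In $j(d')$, all dimensions outside $\Names$ are $0$, so the first and third groups of generators hold. The second group holds if and only if $d \subseteq d'$, that is, $d' \leq d$.
\item[$r' = q' \in Q$] If $q' \leq q$, then every generator of $j(q)$ is a generator of $j(q')$. Otherwise, $j(q)$ contains the equation $q' = 0$, while the dimension $q'$ occurs in no generator of $j(q')$. \qedhere
\end{description}
\end{proof}

\begin{theorem}\label{thm:complete}
If $\lambda = \kappa$, then $\alpha = \sem{\reify(\alpha)}$ for every parametric element $\alpha$. Hence $\sem- : \Tm(\Gamma,T) \to \Par_\kappa(\Gamma,T)$ is a bijection.
\end{theorem}
\begin{proof}
Let $t = \reify(\alpha)$ and pick $\gamma \in \sem\Gamma(W)$. We show that $\alpha[\gamma] = \sem t[\gamma]$.

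Apply the above constructions to $M = M_\gamma$. By Proposition~\ref{prop:glued} and Lemma~\ref{lem:ran}, $j_* N$ is a Kripke model on $\Face(W')$. By Lemma~\ref{lem:embed} and the formula for $j_*$, its restriction along $\iota_M$ is canonically isomorphic to $M_\gamma$, and its restriction along $\iota_G$ to $k_* G$.

The inclusions $\iota_M$ and $\iota_G$ give $i$ different constant values, so they exhibit $\y W \uplus \y\Names$ as a cubical subset of $\y W'$. On this subset we have the map $(\gamma,\gamma_G)$ to $\sem\Gamma$, and the isomorphisms $\id$ and $\zeta_G$. Lemma~\ref{lem:realign} extends them to a cube $\delta \in \sem\Gamma(W')$ with
\[ \delta\iota_M = \gamma, \qquad \delta\iota_G = \gamma_G, \]
and an isomorphism $M_\delta \cong j_* N$.

Under this isomorphism, $\alpha[\delta]$ is an element of $(j_* NT)(\top)$, that is, a family of elements $s_r \in NT(r)$ for $r \in R$ that is compatible with restriction. Naturality of $\alpha$ along $\iota_M$ says that the component at the greatest element $\top$ of $P$ is $s_\top = \alpha[\gamma]$. Naturality along $\iota_G$ says that $s_\emptyset = t$.

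Let $q = (\top, \emptyset, \star)$ be the empty environment. Restriction from $q$ to $\emptyset$ is the identity, so $s_q = t$. Restriction from $q$ to $\top$ is evaluation, so $s_\top = \sem t[\gamma]$. Hence $\alpha[\gamma] = \sem t[\gamma]$. Together with Theorem~\ref{thm:retract}, this gives the bijection.
\end{proof}

\section{Consequences}

\begin{corollary}
If $\lambda = \kappa$, the interpretation $\Syn_\Gamma \to \Disc(\sem\Gamma)$ is full and faithful.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:complete} to $T = A \to B$.
\end{proof}

A type that quantifies over $\U$ is a priori large. The next corollary says that closed prenex types can be placed in $\U$ all the same, although the model is classical. By Theorem~\ref{thm:large}, this fails for every $\lambda < \kappa$.

\begin{corollary}\label{cor:small}
If $\lambda = \kappa$, the dependent product of $\sem T$ over $\sem\Gamma$ is isomorphic to the constant cubical set on the countable set $\Tm(\Gamma,T)$.
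\end{corollary}
\begin{proof}
It is a discrete closed type by Lemma~\ref{lem:disc}, and hence constant by Lemma~\ref{lem:faces} for the empty cube. Its set of vertices is $\Par_\kappa(\Gamma,T)$.
\end{proof}

\begin{remark}\label{rem:scope}
Neither restriction on the syntax can be dropped. By Corollary~\ref{cor:small}, the Church numerals form a constant cubical set with infinitely many elements. So the rank $2$ type of functions from Church numerals to Church numerals has uncountably many elements. If we add a primitive type $1+1$, interpreted as a constant cubical set, consider the signature
\[ X : \U, \quad z : X, \quad s : X \to X, \quad f : X \to 1+1. \]
The sequence $(f(s^n z))_{n \in \mathbb N}$ is unchanged by restriction, so every function of this sequence with values in $1+1$ is parametric. There are uncountably many such functions, and only countably many terms.
\end{remark}

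\part{Incompleteness in Bounded Dimension}

\chapter{Small base categories}

In this chapter, we prove the third clause of the main theorem. We use nothing about cubes or discreteness. Let $\mathcal W$ be any small category with at most $\mu$ morphisms, where $\mu < \kappa$ is infinite, and put $\nu = 2^{2^\mu}$.

\section{A signature with few truth values}

\begin{definition}
The signature $\Gamma_{\mathrm{card}}$ declares $X : \U$ and $B : \U$, together with the following constants. Equations and inequalities are expressed by identity types.
\begin{enumerate}
\item The operations and axioms of a Boolean algebra on $B$.
\item A proof of $\Pi(b,c : B).\,(\Eq(b,1) \to \Eq(c,1)) \to b \leq c$.
\item A function $\mathsf{eq} : X \to X \to B$ satisfying $\mathsf{eq}(x,x) = 1$, $\mathsf{eq}(x,y) = \mathsf{eq}(y,x)$ and $\mathsf{eq}(x,y) \wedge \mathsf{eq}(y,z) \leq \mathsf{eq}(x,z)$.
\item A function $\varepsilon : (X \to B) \to X$ satisfying $f(\varepsilon f) \leq f(x)$ for all $f$ and $x$.
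\end{enumerate}
\end{definition}

Consider any interpretation of this signature by types and terms over a presheaf $\Theta$ on $\mathcal W$. Every $B[\theta]$ is a Boolean algebra, possibly degenerate, and restriction maps are homomorphisms.

\begin{lemma}\label{lem:few}
The algebra $B[\theta]$ has at most $\nu$ ultrafilters.
\end{lemma}
\begin{proof}
Send $b \in B[\theta]$ to the sieve $\{\varphi \mid b\res\varphi = 1\}$. If the sieve of $b$ is contained in that of $c$, then $\Eq(b,1) \to \Eq(c,1)$ is inhabited at $\theta$, so $b \leq c$ by (2). Hence the map is injective, and $|B[\theta]| \leq 2^\mu$.
\end{proof}

For an ultrafilter $u$ of $B[\theta]$, the relation $\mathsf{eq}(x,y) \in u$ is an equivalence relation on $X[\theta]$ by (3). We call the quotient $X[\theta]/u$ a \textbf{stalk}, and the class $x/u$ the \textbf{germ} of $x$ at $u$.

\section{Testing the cardinality of a type}

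\begin{proposition}\label{prop:card}
Let $\Lambda$ be an infinite cardinal with $\Lambda^\nu = \Lambda$. There is a unique term $\alpha_\Lambda$ of $B$ over $\Theta$ such that, for all $\theta$ and all ultrafilters $u$ of $B[\theta]$,
\[ \alpha_\Lambda[\theta] \in u \iff |X[\theta]/u| \leq \Lambda. \]
\end{proposition}
\begin{proof}
An element of a Boolean algebra is determined by the ultrafilters that contain it, which gives uniqueness. Fix $\theta \in \Theta(W)$. A \emph{point} is a pair $(\varphi,u)$ of a morphism $\varphi : V \to W$ and an ultrafilter $u$ of $B[\theta\varphi]$. We will find $b \in B[\theta]$ such that
\[ b\res\varphi \in u \iff |X[\theta\varphi]/u| \leq \Lambda \tag{$\dagger$} \]
for every point. This shows both that $\alpha_\Lambda[\theta]$ exists and that it restricts to $\alpha_\Lambda[\theta\varphi]$.

By Lemma~\ref{lem:few}, there are at most $\nu$ points. We regard their stalks as disjoint. If $(\varphi\psi,u')$ is a point, then $u = \{b \mid b\res\psi \in u'\}$ is an ultrafilter of $B[\theta\varphi]$. Since $\mathsf{eq}$ commutes with restriction, $\psi$ induces an injection
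\[ X[\theta\varphi]/u \to X[\theta\varphi\psi]/u', \]
which we call a \emph{transition map}.

\smallskip\noindent\textbf{A closed set of germs.}
There is a set $S$ of at most $\Lambda$ germs such that:
\begin{enumerate}
\item[(a)] every stalk of cardinality at most $\Lambda$ is contained in $S$;
\item[(b)] $S$ is closed under the transition maps and their partial inverses;
\item[(c)] for every $\varphi$, every set $O$ of ultrafilters of $B[\theta\varphi]$ and every family $(s_u)_{u \in O}$ in $S$: if some $x \in X[\theta\varphi]$ has $x/u = s_u$ for all $u \in O$, then some such $x$ has $x/u \in S$ for all ultrafilters $u$.
\end{enumerate}
Indeed, start from the union of the stalks in (a), and add germs to meet the requirements (b) and (c), in $\nu^+$ stages. A set of at most $\Lambda$ germs gives rise to at most $\Lambda^\nu = \Lambda$ requirements, and each is met by adding at most $\nu$ germs. As $\nu^+ \leq 2^\nu \leq \Lambda$, the final set has at most $\Lambda$ elements. Every requirement mentions at most $\nu$ germs, so it arises at some stage before $\nu^+$ and is met at the next.

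\smallskip\noindent\textbf{Its characteristic function.}
Let $x \in X[\theta\varphi]$ and $O = \{u \mid x/u \in S\}$. By (c), there is a $y \in X[\theta\varphi]$ whose germs all lie in $S$ and agree with those of $x$ on $O$. Then $x/u = y/u$ if and only if $u \in O$. So $f(\varphi,x) := \mathsf{eq}(x,y)$ is the unique element of $B[\theta\varphi]$ with
\[ f(\varphi,x) \in u \iff x/u \in S. \]
By (b), the elements $f(\varphi,x)\res\psi$ and $f(\varphi\psi, x\res\psi)$ lie in the same ultrafilters and are therefore equal. Thus $f$ is an element of $(X \to B)[\theta]$.

\smallskip\noindent\textbf{The test.}
Let $x_0 = \varepsilon f \in X[\theta]$ and $b = f(\id, x_0)$, and consider a point $(\varphi,u)$. By (4), we have $b\res\varphi \leq f(\varphi,x)$ for every $x \in X[\theta\varphi]$, with equality for $x = x_0\res\varphi$. Hence $b\res\varphi \in u$ if and only if the whole stalk $X[\theta\varphi]/u$ lies in $S$. By (a) and $|S| \leq \Lambda$, this holds if and only if the stalk has at most $\Lambda$ elements. This proves $(\dagger)$.
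\end{proof}

\begin{theorem}\label{thm:large}
If $\lambda < \kappa$, then $\Par_\lambda(\Gamma_{\mathrm{card}}, B)$ has at least $\kappa$ elements. The same holds over any non-empty small base category, for any subpresheaf $\U$ of the standard presheaf universe that contains all small constant types.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:card} to $\Theta = \sem{\Gamma_{\mathrm{card}}}$. There are $\kappa$ cardinals $\Lambda < \kappa$ with $\Lambda^\nu = \Lambda$, for instance the cardinals $2^\xi$ with $\nu \leq \xi < \kappa$. It remains to show that they give distinct elements $\alpha_\Lambda$.

Any non-empty small set $X$ gives an interpretation of the signature in sets. Take $B = \{0,1\}$, let $\mathsf{eq}$ be the equality test, and let $\varepsilon f$ be an element at which $f$ is minimal. The constant presheaf functor preserves finite limits and dependent products, so this is also an interpretation by constant types. Under it, $\alpha_\Lambda$ has the value $1$ if and only if $|X| \leq \Lambda$.
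\end{proof}

\chapter{Finite cubes}

In this chapter, we take $\lambda = \aleph_0$ and prove the last clause of the main theorem. The posets $\Face(W)$ are now finite, so every non-empty set of worlds has a minimal element.

\section{Minimal worlds}

\begin{lemma}\label{lem:minimal}
Let $\Gamma$ be a signature whose type declarations all have the form $X : \U$, let $M$ be a Kripke model of it, and let $p$ be a world. Assume that $MX(p')$ is a singleton for every declared type $X$ and every $p' < p$. Then $A \mapsto MA(p)$ is a model of $\Gamma$ in sets.
\end{lemma}
\begin{proof}
Restrict $M$ to the worlds strictly below $p$. By Lemma~\ref{lem:iso}, the result is isomorphic to the model that sends every type to the terminal presheaf. So $MA(p')$ is a singleton for all $A$ and all $p' < p$. A $\Pi$-family at $(p,c)$ is then just a dependent function on $MA(p,c)$. Hence evaluation at $p$ preserves dependent products, as well as finite limits.
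\end{proof}

\begin{example}
Over finite cubes, the encoding of the $\lambda$-calculus in Example~\ref{ex:lambda} has only one parametric element. Let $\gamma$ be a cube of $\sem{\Gamma_{\mathrm{lam}}}$. Every set $M_\gamma X(p)$ is non-empty, as $X$ has a closed term. Suppose that one of them is not a singleton, and take $p$ minimal with this property. By Lemma~\ref{lem:minimal}, the set of all functions from $M_\gamma X(p)$ to itself is a retract of $M_\gamma X(p)$, contradicting Cantor's theorem.
\end{example}

\section{Arithmetic}

Write $\neg A$ for $A \to F$. The signature $\Gamma_{\mathrm{ar}}$ declares types $F$, $N$ and $B$, constants $\mathsf{tt}, \mathsf{ff} : B$, the operations $0$, $s$, $+$ and $\cdot$ on $N$, and proofs of the following statements.
\begin{enumerate}
\item Any two elements of $F$ are equal. If $F$ is inhabited, then any two elements of $N$ are equal, and so are any two elements of $B$.
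\item $\neg\Eq(\mathsf{tt},\mathsf{ff})$.
\item The function $s$ is injective, $\neg\Eq(s\,n,0)$ holds for all $n$, and $+$ and $\cdot$ satisfy their recursion equations.
\item For every $f : N \to B$, the property $\Eq(f\,n, \mathsf{tt})$ of $n$ satisfies the induction principle.
\end{enumerate}
Let $\sigma$ be a sentence of first-order arithmetic, written using $=$, $\wedge$, $\to$, $\forall$ and $\bot$. Read it as a type $\sigma^\circ$, with $F$ for $\bot$. Let $\Gamma_\sigma$ be $\Gamma_{\mathrm{ar}}$ extended with a constant of type $\neg\sigma^\circ$.

\begin{proposition}\label{prop:arith}
The type $\forall\Gamma_\sigma.F$ has a parametric element if and only if $\sigma$ is true.
\end{proposition}
\begin{proof}
If $\sigma$ is false, then $F = \emptyset$, $N = \mathbb N$ and $B = \{0,1\}$ give a vertex of $\sem{\Gamma_\sigma}$ at which $F$ is empty. So there is no parametric element.

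Let $\sigma$ be true. By (1), each $\sem F[\gamma]$ has at most one element, so it suffices to show that none of these sets is empty. Otherwise, take a minimal face $p$ at which $M_\gamma F$ is empty. By (1), the types $F$, $N$ and $B$ are singletons at every $p' < p$. So Lemma~\ref{lem:minimal} gives a model of $\Gamma_\sigma$ in sets in which $F$ is empty.

In that model, $\mathsf{tt} \neq \mathsf{ff}$ by (2), so (4) gives induction for all subsets of $N$. Together with (3), this makes $N$ isomorphic to the standard natural numbers. Then $\sigma^\circ$ is inhabited, and the last constant of $\Gamma_\sigma$ yields an element of $F$, a contradiction.
\end{proof}

\begin{theorem}
For $\lambda = \aleph_0$, the set of prenex types that have a parametric element is not arithmetical, and the interpretation function is not always injective.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:arith} and Tarski's theorem on the undefinability of truth.

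For the second, the sentences $\sigma$ for which $\Tm(\Gamma_\sigma,F)$ is non-empty form a recursively enumerable set, and by Proposition~\ref{prop:arith} they are all true. Choose a true sentence $\sigma$ outside this set. By (2), $\mathsf{tt}$ and $\mathsf{ff}$ are distinct in $\Tm(\Gamma_\sigma,B)$. But $F$ has a parametric element, so $\sem{\mathsf{tt}} = \sem{\mathsf{ff}}$ by (1).
\end{proof}

\end{document}
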